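\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title{On symmetric differentials of varieties with ample cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathbf m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\numberwithin{equation}{section}

\begin{abstract}
We show that the least degree of a symmetric differential on a projective manifold with ample cotangent bundle is unbounded in each dimension $n\geq 2$. For surfaces, Bogomolov's Riemann--Roch bound is asymptotically optimal up to a factor of at most $3/2$. We also determine all possible sets of degrees in which symmetric differentials exist: in each dimension $n\geq 2$ they are exactly the numerical semigroups.
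\end{abstract}

\maketitle
\pagestyle{myheadings}
\markboth{\hfill Symmetric differentials and ample cotangent bundles\hfill}{\hfill Symmetric differentials and ample cotangent bundles\hfill}

\section{\bf Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq 2$. Its symmetric differentials form a graded domain
$$R(X):=\bigoplus_{m\geq 0}H^0(X,S^m\Omega_X).$$
Hence $\Gamma(X):=\{m\mid R(X)_m\neq 0\}$ is a submonoid of $\bN=\{0,1,2,\ldots\}$. Suppose that $\Omega_X$ is ample. Then $S^m\Omega_X$ is globally generated for all large $m$. So $\Gamma(X)$ has finite complement in $\bN$, that is, it is a {\it numerical semigroup}. We write $m(X)$ for its least positive element.

For the canonical bundle, the words ``for all large $m$'' can be made uniform. By Bombieri \cite{Bom} for surfaces, and by Hacon--McKernan \cite{HM}, Takayama \cite{Ta} and Tsuji \cite{Ts} in general, the $m$-canonical map of a variety of general type is birational once $m$ exceeds a constant depending only on the dimension.

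For the cotangent bundle less is known. If $X$ is a surface with $\Omega_X$ ample, then $c_1^2>c_2>0$ (see \cite{FL}). Put
$$\rho(X):=\frac{c_2}{c_1^2-c_2}.$$
Bogomolov's Riemann--Roch argument shows that $\Gamma(X)$ contains every integer $m\geq 3\rho(X)+1$ (see Proposition \ref{RR}). This bound is not uniform. Sakai \cite{Sa}, Br\"uckmann--Rackwitz \cite{BR} and Schneider \cite{Sc} proved vanishing theorems in small codimension, but these hold in all degrees, so they never apply when $\Omega_X$ is ample. Brotbek--Darondeau \cite{BD} and Xie \cite{Xie} proved that general complete intersections of large degrees and codimension at least $n$ have ample cotangent bundle. Their work builds on Brotbek's explicit differentials \cite{Br} on intersections of Fermat type, which have degree only $n$.

This leaves the following uniformity problem. I have not found it stated in print, and I know of no earlier answer.

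\begin{question}\label{q}
Let $X$ run over the $n$-folds with ample cotangent bundle.

(1) Is $m(X)$ bounded by a constant depending only on $n$?

(2) Which numerical semigroups occur as $\Gamma(X)$?
\end{question}

Our first result answers (1) negatively, in a quantitative form.

\begin{thm}\label{main}
\begin{itemize}
\item[(i)] For each $n\geq 2$ there are a constant $\gamma_n>0$ and simply connected $n$-folds $X$ with $\Omega_X$ ample and $K_X^n$ arbitrarily large, such that
$$m(X)\geq \gamma_n\,(K_X^n)^{1/(n+1)}.$$
\item[(ii)] For each $\varepsilon>0$ there are simply connected surfaces $X$ with $\Omega_X$ ample and $\rho(X)$ arbitrarily large, such that
$$m(X)\geq (2-\varepsilon)\rho(X).$$
\end{itemize}
\end{thm}

Next we show that ampleness puts no condition at all on the differentials of bounded degree. For $\mm=(m_1,\ldots,m_p)\in\bN^p$ and a vector bundle $F$, write
$$S^{\mm}F:=S^{m_1}F\otimes\cdots\otimes S^{m_p}F,\qquad |\mm|:=m_1+\cdots+m_p.$$

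\begin{thm}\label{transfer}
Let $W$ be any smooth projective variety, and let $n\geq 2$ and $M\geq 1$ be integers. There are a smooth projective $n$-fold $X$ with $\Omega_X$ ample and a morphism $f:X\rightarrow W$ such that
\begin{itemize}
\item[(i)] $f^*:H^0(W,S^{\mm}\Omega_W)\rightarrow H^0(X,S^{\mm}\Omega_X)$ is bijective for all $\mm\in\bN^{n-1}$ with $|\mm|\leq M$;
\item[(ii)] $f_*:\pi_1(X)\rightarrow\pi_1(W)$ is an isomorphism.
\end{itemize}
\end{thm}

The number $n-1$ of tensor factors in (i) cannot be increased (see Example \ref{point}). Applied to suitable varieties $W$, this theorem gives a complete answer to Question \ref{q} (2).

\begin{thm}\label{semigroup}
For every $n\geq 2$ and every numerical semigroup $\Gamma$ there is a smooth projective $n$-fold $X$ with $\Omega_X$ ample and $\Gamma(X)=\Gamma$. If $\Gamma\neq\bN$, one can take $X$ simply connected.
\end{thm}

The reason for these results is that a hypersurface section of very large degree acquires new symmetric differentials only in large degree, as long as its dimension is at least two. We therefore use complete intersections whose degrees differ widely. Two ideas are borrowed. The use of complete intersections in a product, in Section 5, is a variant of a construction of Bogomolov described by Debarre \cite{De}. The use of fixed points of an involution to select symmetric differentials on a divisor in an abelian variety, in Section 6, goes back to Bogomolov and De Oliveira \cite{BO}.
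\bigskip

Varieties are irreducible and defined over $\bC$. Fundamental groups are the topological ones.

\section{\bf Some preparation}

\begin{setup}\label{xie}{\bf Ampleness for general complete intersections.}

We use the main theorem of Xie \cite{Xie}: if $N/2\leq c<N$ and $d_1,\ldots,d_c\geq N^{N^2}$, then the intersection of $c$ general hypersurfaces of degrees $d_1,\ldots,d_c$ in $\bP^N$ has ample cotangent bundle. What matters for us is that there is no condition on the ratios $d_i/d_j$.
\end{setup}

\begin{setup}\label{griff}{\bf Griffiths vanishing.}

Let $F$ be a globally generated vector bundle and $L$ an ample line bundle on a smooth projective variety $Z$. Then
$$H^i(Z,K_Z\otimes S^kF\otimes\det F\otimes L)=0$$
for all $i>0$ and $k\geq 0$; see \cite[Section 7.3.A]{Laz}.
\end{setup}

\begin{setup}\label{res}{\bf Resolutions.}

Let $0\rightarrow F_p\rightarrow\cdots\rightarrow F_0\rightarrow F\rightarrow 0$ be an exact sequence of coherent sheaves. Breaking it into short exact sequences gives two facts:
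\begin{itemize}
\item[(a)] $H^i(F)=0$ if $H^{i+j}(F_j)=0$ for all $j\geq 0$;
\item[(b)] $H^0(F_0)\rightarrow H^0(F)$ is bijective if $H^{j-1}(F_j)=H^j(F_j)=0$ for all $j\geq 1$.
\end{itemize}
For a smooth divisor $D$ on a smooth variety $Z$, the conormal sequence gives
\begin{equation}\label{con}
0\rightarrow S^{m-1}\Omega_Z(-D)|_D\rightarrow S^m\Omega_Z|_D\rightarrow S^m\Omega_D\rightarrow 0.
\end{equation}
Here and below $S^kF(t)$ means $(S^kF)(t)$, and $S^kF=0$ for $k<0$.
\end{setup}

\begin{setup}\label{kun}{\bf Products.}

For smooth projective $W$ and $Y$ one has
$$S^{\mm}\Omega_{W\times Y}=\bigoplus_{\mm'+\mm''=\mm}S^{\mm'}\Omega_W\boxtimes S^{\mm''}\Omega_Y.$$
In particular $R(W\times Y)=R(W)\otimes R(Y)$ by the K\"unneth formula.
\end{setup}

\section{\bf The first degree on a complete intersection}

In this section $n\geq 2$ and $\bP:=\bP^{2n}$. Let $Z\subset\bP$ be a smooth complete intersection of $n-1$ hypersurfaces of degree $a\geq 3$. Thus $\dim Z=n+1$. Let $X\in|\OO_Z(b)|$ be a smooth divisor, and set
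$$\tau:=(n-1)a-n>0.$$

The next lemma is a special case of the vanishing theorems in \cite{BR,Sc}. We include its short proof.

\begin{lem}\label{low}
One has $H^0(Z,S^k\Omega_Z)=0$ for $k>0$, and $H^1(Z,S^k\Omega_Z(-t))=0$ for $k\geq 0$ and $t>0$.
\end{lem}

\begin{proof}
Put $V=H^0(\bP,\OO(1))$. The Euler sequence gives
$$0\rightarrow S^k\Omega_{\bP}\rightarrow S^kV\otimes\OO(-k)\rightarrow S^{k-1}V\otimes\OO(1-k)\rightarrow 0.$$
Hence $H^0(\bP,S^k\Omega_{\bP})=0$ for $k>0$, and
\begin{equation}\label{euler}
H^q(\bP,S^k\Omega_{\bP}(-u))=0\quad\text{for } q<2n,\ k\geq 0,\ u>0.
\end{equation}

The conormal bundle of $Z$ is $\OO_Z(-a)^{\oplus(n-1)}$. So $S^k\Omega_Z(-t)$ has a Koszul resolution whose $j$-th term, for $0\leq j\leq n-1$, is a sum of copies of $S^{k-j}\Omega_{\bP}(-t-ja)|_Z$. Resolve each term on $\bP$ by the Koszul complex of the equations of $Z$. By \ref{res} (a), the group $H^i(Z,S^k\Omega_Z(-t))$ vanishes provided that
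$$H^{i+j+l}\big(\bP,S^{k-j}\Omega_{\bP}(-t-(j+l)a)\big)=0\quad\text{for } 0\leq j,l\leq n-1.$$
For $i\leq 1$ we have $i+j+l<2n$, so (\ref{euler}) applies unless $t=j=l=0$. That case occurs only in the first assertion, where the group is $H^0(\bP,S^k\Omega_{\bP})=0$.
\end{proof}

\begin{prop}\label{ci}
If $m\geq 1$ and $2b>(m+n-1)\tau+n+1$, then $H^0(X,S^m\Omega_X)=0$.
\end{prop}

\begin{proof}
By (\ref{con}) it suffices to show that
$$H^0(X,S^m\Omega_Z|_X)=0,\qquad H^1(X,S^{m-1}\Omega_Z(-b)|_X)=0.$$
The first group lies between $H^0(Z,S^m\Omega_Z)$ and $H^1(Z,S^m\Omega_Z(-b))$ in an exact sequence, and both vanish by Lemma \ref{low}. The second lies between $H^1(Z,S^{m-1}\Omega_Z(-b))=0$ and
\begin{equation}\label{h2}
H^2(Z,S^{m-1}\Omega_Z(-2b))\cong H^{n-1}(Z,K_Z\otimes S^{m-1}T_Z(2b))^*.
\end{equation}

By adjunction $K_Z=\OO_Z(\tau-n-1)$. Therefore
$$F:=T_Z(\tau)\cong\Omega_Z^n(n+1).$$
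This bundle is globally generated, being a quotient of the globally generated bundle $\Omega^n_{\bP}(n+1)|_Z$. Its determinant is $\OO_Z(n\tau+n+1)$. Thus
$$S^{m-1}T_Z(2b)=S^{m-1}F\otimes\det F\otimes\OO_Z\big(2b-(m+n-1)\tau-n-1\big).$$
The last factor is ample by assumption, and $n-1>0$. So (\ref{h2}) vanishes by \ref{griff}.
\end{proof}

\begin{thm}\label{T1}
Let $a,b\geq (2n)^{4n^2}$, and let $X\subset\bP^{2n}$ be a general complete intersection of $n-1$ hypersurfaces of degree $a$ and one of degree $b$. Then $X$ is simply connected, $\Omega_X$ is ample, and
$$m(X)\geq\frac{2b-n-1}{\tau}-n+1,\qquad K_X^n=a^{n-1}b\,(b+\tau-n-1)^n.$$
\end{thm}

\begin{proof}
The first $n-1$ hypersurfaces meet in a smooth variety $Z$ by Bertini's theorem. The four assertions follow from the Lefschetz theorem, \ref{xie}, Proposition \ref{ci} and adjunction, respectively.
\end{proof}

Fixing $a$ and letting $b$ tend to infinity gives Theorem \ref{main} (i).

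\section{\bf The first degree on a surface}

We first make Bogomolov's bound explicit.

\begin{prop}\label{RR}
Let $X$ be a surface with $\Omega_X$ ample. Then $\Gamma(X)$ contains every integer $m\geq 3\rho(X)+1$.
\end{prop}

\begin{proof}
The Miyaoka--Yau inequality $c_1^2\leq 3c_2$ (\cite{Mi,Yau}) gives $\rho(X)\geq 1/2$, so $m\geq 3$. Bogomolov's vanishing theorem \cite{Bog} says that $H^0(S^pT_X\otimes K_X^q)=0$ on a surface of general type when $p>2q\geq 0$. By Serre duality $H^2(X,S^m\Omega_X)=0$.

The Riemann--Roch theorem gives
\begin{align*}
\chi(S^m\Omega_X)&=\frac{m+1}{12}\big((2m^2-2m+1)c_1^2-(2m^2+4m-1)c_2\big)\\
&=\frac{(m+1)(c_1^2-c_2)}{12}\big(2m^2-2m+1-(6m-2)\rho(X)\big).
\end{align*}
As $\rho(X)\leq (m-1)/3$, the last factor is at least $(2m+1)/3$. Hence $h^0(S^m\Omega_X)\geq\chi(S^m\Omega_X)>0$.
\end{proof}

\begin{thm}\label{T2}
Fix $a\geq 4^{16}$, and let $X_b\subset\bP^4$ be a general complete intersection of type $(a,b)$. Then $\rho(X_b)\rightarrow\infty$ as $b\rightarrow\infty$, and
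$$\liminf_{b\rightarrow\infty}\frac{m(X_b)}{\rho(X_b)}\geq\frac{2(a-5)}{a-2}.$$
\end{thm}

\begin{proof}
The Chern numbers of $X_b$ are
$$c_1^2=ab(a+b-5)^2,\qquad c_2=ab(a^2+ab+b^2-5a-5b+10).$$
Hence
$$\rho(X_b)=\frac{a^2+ab+b^2-5a-5b+10}{ab-5a-5b+15}=\frac{b}{a-5}+O(1).$$
On the other hand $m(X_b)\geq\frac{2b-3}{a-2}-1$ by Theorem \ref{T1}.
\end{proof}

Taking $a$ large in Theorem \ref{T2} proves Theorem \ref{main} (ii).

\section{\bf Prescribing the differentials of bounded degree}

Fix $n\geq 2$ and $M\geq 1$. In this section $\mm$ always denotes an element of $\bN^{n-1}$ with $|\mm|\leq M$.

\begin{lem}\label{cut}
Let $Z$ be a smooth projective variety with $\dim Z\geq n+1$, and let $L$ be an ample divisor on $Z$. For all large $d$, every smooth $D\in|dL|$ and every $\mm$, the restriction
$$H^0(Z,S^{\mm}\Omega_Z)\rightarrow H^0(D,S^{\mm}\Omega_D)$$
is bijective.
\end{lem}

\begin{proof}
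There are finitely many $\mm$. By Serre duality and Serre vanishing there is $d_0$ such that $H^i(Z,S^{\mm}\Omega_Z(-eL))=0$ for all $\mm$, all $i<\dim Z$ and all $e\geq d_0$. Let $d\geq d_0$. The ideal sequence of $D$ shows that $H^0(Z,S^{\mm}\Omega_Z)\cong H^0(D,S^{\mm}\Omega_Z|_D)$, and that
\begin{equation}\label{onD}
H^i(D,S^{\mm}\Omega_Z(-jD)|_D)=0\quad\text{for } j\geq 1,\ i<\dim D.
\end{equation}

Take the tensor product of the $n-1$ two-term resolutions (\ref{con}) belonging to the entries of $\mm$. This is a resolution $F_\bullet$ of $S^{\mm}\Omega_D$ of length at most $n-1$, with $F_0=S^{\mm}\Omega_Z|_D$. Each $F_j$ is a sum of bundles $S^{\mm'}\Omega_Z(-jD)|_D$ with $|\mm'|=|\mm|-j$. Since $n-1<\dim D$, the lemma follows from (\ref{onD}) and \ref{res} (b).
\end{proof}

\begin{lem}\label{Y}
There is a simply connected smooth projective variety $Y$ of dimension $2n$ such that $\Omega_Y$ is ample and $H^0(Y,S^{\mm}\Omega_Y)=0$ for all $\mm\neq 0$.
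\end{lem}

\begin{proof}
Put $N=4n$. The required vanishing holds on $\bP^N$, since $\Omega_{\bP^N}$ is a subbundle of $\OO(-1)^{\oplus(N+1)}$. Apply Lemma \ref{cut} $2n$ times in succession, each time with a degree at least $N^{N^2}$. We get a smooth complete intersection of dimension $2n$ on which the vanishing holds. By semicontinuity it also holds on a general complete intersection $Y$ of the same multidegree. This $Y$ is simply connected, and $\Omega_Y$ is ample by \ref{xie}.
\end{proof}

\begin{setup}\label{standard}{\bf The basic construction.}

Let $W$ be a smooth projective variety of dimension $w$, and take $Y$ from Lemma \ref{Y}. Fix a very ample divisor $L$ on $Z_0:=W\times Y$. Choose inductively
$$Z_0\supset Z_1\supset\cdots\supset Z_{w+n}=:X,$$
where $Z_{j+1}$ is a general member of $|d_jL|_{Z_j}|$ and $d_j$ is so large that Lemma \ref{cut} applies to $Z_j$. Then $X$ is smooth and connected of dimension $n$. Let $f:X\rightarrow W$ and $g:X\rightarrow Y$ be the projections.
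\end{setup}

\begin{proof}[Proof of Theorem \ref{transfer}]
By \ref{kun} and the choice of $Y$, pull-back identifies $H^0(W,S^{\mm}\Omega_W)$ with $H^0(Z_0,S^{\mm}\Omega_{Z_0})$. So (i) follows from Lemma \ref{cut}. Since $Y$ is simply connected and $n\geq 2$, (ii) follows from the Lefschetz theorem.

It remains to prove that $\Omega_X$ is ample. Let $\Sigma_j$ be the projective set of pairs $(z,v)$, where $z\in Z_j$ and $v\subset T_zZ_j$ is a line killed by the differential of the projection to $Y$. The set $\Sigma_0$ is empty if $w=0$. Otherwise it is a $\bP^{w-1}$-bundle over $Z_0$, of dimension $2(w+n)-1$.

Passing through a given point and being tangent there to a given line are two independent conditions on a very ample linear system. The incidence variety in $\Sigma_j\times|d_jL|_{Z_j}|$ therefore has codimension two. So, for general $Z_{j+1}$, either $\Sigma_{j+1}$ is empty or $\dim\Sigma_{j+1}\leq\dim\Sigma_j-2$. It follows that $\Sigma_{w+n}$ is empty.

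Thus $g$ is unramified, and hence finite. Therefore $g^*\Omega_Y$ is ample, and so is its quotient $\Omega_X$.
\end{proof}

\begin{exmp}\label{point}{\bf The case where $W$ is a point.}

We obtain a simply connected $n$-fold $X$ with $\Omega_X$ ample on which no tensor product of $n-1$ symmetric powers, of total degree between $1$ and $M$, has a section.

For $n$ factors this is impossible once $M\geq n(n+2)$. Indeed $K_X$ is ample, so by Kodaira vanishing $h^0(mK_X)$ is given for $m\geq 2$ by a polynomial of degree $n$. It is therefore nonzero for some $m$ with $2\leq m\leq n+2$. By Pieri's rule, $K_X^m$ is a direct summand of $(S^m\Omega_X)^{\otimes n}$.
\end{exmp}

\section{\bf Examples with a given semigroup of degrees}

For each $r\geq 2$ we construct a simply connected variety whose algebra of symmetric differentials is generated by one element of degree $r$.

\begin{setup}\label{quot}{\bf The quotient construction.}

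Let $E$ be an elliptic curve and $A=E^k$, where $k\geq\max\{r,3\}$. Let $z_1,\ldots,z_k$ be the flat coordinates and put $V=H^0(A,\Omega_A)$. Suppose that a finite group $G$ acts on $A$ by affine automorphisms, preserving both $s:=dz_1\cdots dz_r\in S^rV$ and a smooth ample divisor $H\subset A$. We assume the following.
\begin{itemize}
\item[(A)] The set $P$ of points of $H$ with nontrivial stabilizer is finite.
\item[(B)] There is a surjection $\iota:P\rightarrow\{1,\ldots,r\}$ with this property. Centre the flat coordinates at $p\in P$, write $z$ for the coordinate with index $\iota(p)$, and write $w=(w_1,\ldots,w_{k-1})$ for the others. Then near $p$ the divisor $H$ is a graph
$$z=\varphi_p(w)+\text{terms of higher order in } w,$$
where $\varphi_p\neq 0$ is homogeneous of degree $r+1$. The stabilizer of $p$ has order two and acts on $H$ by $w\mapsto -w$.
\end{itemize}
Let $W_r$ be the quotient by $G$ of the blow-up of $H$ along $P$. The stabilizers act on the blow-up as reflections, so $W_r$ is a smooth projective variety.
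\end{setup}

\begin{prop}\label{ring}
In the situation of \ref{quot} one has $R(W_r)=\bC[s]$.
\end{prop}

\begin{proof}
Since $\dim H\geq 2$, Kodaira vanishing gives $H^0(H,\OO_H(-H))=H^1(H,\OO_H(-H))=0$. So (\ref{con}) shows that $H^0(H,S^m\Omega_H)=S^mV$ (compare \cite{De}). A symmetric differential on $W_r$ pulls back to $H\setminus P$ and extends over $P$ by Hartogs' theorem. Thus $R(W_r)_m$ consists of those $Q\in(S^mV)^G$ whose descent to $W_r$ has no pole along the exceptional divisors.

Fix $p\in P$ and a nonzero $Q\in(S^mV)^G$. With the notation of (B), write
$$Q=\sum_{j\geq e}(dz)^jQ_j(dw),\qquad Q_e\neq 0.$$
We claim that $Q$ has no pole along the divisor over $p$ if and only if $re\geq m$.

Give weight one to each $w_i$ and each $dw_i$, and expand $Q|_H=\sum_\nu\omega_\nu(w;dw)$ according to weight. Only even weights occur, by invariance. The lowest weight is
$$\nu_0=e(r+1)+(m-e)=m+re,$$
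and $\omega_{\nu_0}=(d\varphi_p)^eQ_e(dw)$.

In the chart $w=(u,uv_2,\ldots,uv_{k-1})$ of the blow-up, the functions $t=u^2$ and $v=(v_2,\ldots,v_{k-1})$ are coordinates on $W_r$. We have $dw_1=u\,\frac{dt}{2t}$ and $dw_i=u\big(v_i\frac{dt}{2t}+dv_i\big)$ for $i\geq 2$. So $\omega_\nu$ is $t^{\nu/2}$ times a form of degree $m$ in $dt/t$ and $dv$, with coefficients polynomial in $v$.

{\it Case (1)}. If $re\geq m$, every weight satisfies $\nu/2\geq m$. So there is no pole.

{\it Case (2)}. If $re<m$, the coefficient of $(dt)^m$ has leading term
$$2^{-m}\,t^{\nu_0/2-m}\,\omega_{\nu_0}\big((1,v);(1,v)\big),$$
and the exponent of $t$ is negative. By Euler's identity,
$$\omega_{\nu_0}(w;w)=\big((r+1)\varphi_p(w)\big)^eQ_e(w),$$
which is a nonzero homogeneous polynomial. So there is a pole. This proves the claim.

Since $\iota$ is onto, $Q$ lies in $R(W_r)$ exactly when it is divisible by $s^{\lceil m/r\rceil}$. Comparing degrees, this means that $r$ divides $m$ and $Q$ is a scalar multiple of $s^{m/r}$. These powers are $G$-invariant by assumption.
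\end{proof}

To compute fundamental groups we use Armstrong's theorem \cite{Ar}: if a group $\Pi$ acts properly discontinuously on a simply connected manifold, the fundamental group of the orbit space is the quotient of $\Pi$ by the subgroup generated by the elements having a fixed point.

\begin{lem}\label{pi}
In the situation of \ref{quot}, let $\Pi$ be the group of all lifts of elements of $G$ to $\bC^k$, and let $\widetilde H\subset\bC^k$ be the preimage of $H$. If $\Pi$ is generated by elements having a fixed point on $\widetilde H$, then $W_r$ is simply connected.
\end{lem}

\begin{proof}
By the Lefschetz theorem $\pi_1(H)\cong\pi_1(A)$, so $\widetilde H$ is connected and simply connected. By Armstrong's theorem $H/G=\widetilde H/\Pi$ is simply connected. Passing to $W_r$ replaces a contractible neighbourhood of each singular point by a disc bundle over $\bP^{k-2}$. By van Kampen's theorem this does not change the fundamental group.
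\end{proof}

\begin{exmp}\label{even}{\bf The variety $W_r$ for even $r\geq 2$.}

Take $k=r+1$ and $G=\{\pm1\}$. Then $s$ is invariant. Put $P=A[2]$ and choose any surjection $\iota:P\rightarrow\{1,\ldots,r\}$. Let $L$ be the pull-back of an ample line bundle on $A/G$. Near each $p\in P$ we trivialize $L$ by an invariant section.

For large $d$ there is a section of $L^d$ congruent to $z-w_1^{r+1}$ modulo $\mathfrak m_p^{r+2}$ at every $p\in P$. These jets are odd, so the odd part $f_0$ of the section has the same jets. Also, for large $d$, the odd sections of $L^d\otimes I_P^{r+2}$ have no common zero outside $P$. This is Serre's theorem, applied to the odd part of the direct image of $I_P^{r+2}$ on $A/G$.

Let $h$ be a general such section and put $H=\{f_0+h=0\}$. Then $H$ is $G$-invariant and ample. It is smooth outside $P$ by Bertini's theorem. At each $p\in P$ it is smooth and satisfies (B) with $\varphi_p=w_1^{r+1}$.

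Write $A=\bC^k/\Lambda$. The group $\Pi$ is generated by the maps $x\mapsto\lambda-x$ with $\lambda\in\Lambda$, and such a map fixes $\lambda/2\in\widetilde H$. Hence $W_r$ is simply connected.
\end{exmp}

\begin{exmp}\label{odd}{\bf The variety $W_r$ for odd $r\geq 3$.}

Take $k=r$, and let $e_1,e_2$ be a basis of $E[2]$. For $i\neq l$ put
$$a_{il}=\alpha_{il}e_1+\beta_{il}e_2.$$
Here $\alpha_{il}=1$ if $l\equiv i+1\pmod r$ and $\alpha_{il}=0$ otherwise, while $\beta_{il}=1$ if $i<l$ and $\beta_{il}=0$ otherwise. Define an automorphism $g_i$ of $A$ by
$$z_i\mapsto z_i,\qquad z_l\mapsto -z_l+a_{il}\quad(l\neq i).$$
The $g_i$ are commuting involutions. They preserve $s$, since $r-1$ is even. Let $G$ be the group they generate.

We check that $g_I:=\prod_{i\in I}g_i$ has no fixed point when $|I|\geq 2$. On the $l$-th factor it acts by
$$z_l\mapsto(-1)^{|I\setminus\{l\}|}z_l+\sum_{i\in I\setminus\{l\}}a_{il}.$$
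If $|I|$ is even, then $I$ is a proper subset, so there is $l\notin I$ whose cyclic predecessor lies in $I$. On that factor $g_I$ is a translation with $e_1$-coefficient $1$. If $|I|$ is odd, let $l$ be the second smallest element of $I$. On that factor $g_I$ is a translation with $e_2$-coefficient $1$.

So the locus $C\subset A$ of points with nontrivial stabilizer is the disjoint union of the fixed loci of the $g_i$. The fixed locus of $g_i$ is a disjoint union of elliptic curves, on each of which the coordinates $z_l$, $l\neq i$, are constant and lie in $E[4]$.

The map $x:E\rightarrow\bP^1$, $x(z)=\wp(2z)$, is invariant under $z\mapsto\pm z+a$ for $a\in E[2]$. Its set of branch values is $x(E[4])$. Let $\overline L$ be the pull-back of $\OO(1,\ldots,1)$ under the induced finite map $A/G\rightarrow(\bP^1)^r$. Let $J$ be the ideal sheaf of the reduced image of $C$ in $A/G$. Locally $J$ is generated by the quadratic monomials in the coordinates $w$ transverse to $C$, so $J\OO_A=I_C^2$.

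Choose $d>0$ such that $\overline L^{\,d}\otimes J^{(r+1)/2}$ is globally generated, and let $h$ be the pull-back to $A$ of a general section. Let $\theta$ be a binary form of degree $d$ with simple roots, none of them in $x(E[4])$. Put
$$f_0=\prod_{l=1}^r\theta(x(z_l)),\qquad H=\{f_0+h=0\}.$$
Then $H$ is $G$-invariant and ample, and it is smooth outside $C$ by Bertini's theorem. The set $P=H\cap C=\{f_0=0\}\cap C$ is finite, does not depend on $h$, and meets every component of $C$. For $p\in P$ fixed by $g_i$ set $\iota(p)=i$.

Near such a point $p$, the section $f_0$ is $z$ times a unit, and $h\in(w)^{r+1}$. The sections from which $h$ was chosen generate the ideal $(w)^{r+1}$. So for general $h$ the Taylor term of degree $r+1$ at $p$ is a nonzero form in $w$. Solving $f_0+h=0$ for $z$ shows that $H$ is smooth at $p$ and satisfies (B).

Finally consider the lifts of $g_i$ to $\bC^r$ which leave the $i$-th coordinate unchanged. Each of them fixes a line mapping onto a component of $C$, so it has a fixed point on $\widetilde H$. Products of two such lifts give all lattice translations with zero $i$-th component. As $i$ varies, these lifts therefore generate $\Pi$. Hence $W_r$ is simply connected.
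\end{exmp}

\begin{proof}[Proof of Theorem \ref{semigroup}]
If $\Gamma=\bN$, apply Theorem \ref{transfer} with $W$ an elliptic curve and $M=1$.

Otherwise $\Gamma$ is generated by finitely many integers $r_1,\ldots,r_l\geq 2$. Put $W=W_{r_1}\times\cdots\times W_{r_l}$, using Examples \ref{even} and \ref{odd}. Then $W$ is simply connected. By Proposition \ref{ring} and \ref{kun},
$$R(W)=\bC[s_1,\ldots,s_l],\qquad\deg s_i=r_i,$$
so $\Gamma(W)=\Gamma$. Choose $M$ larger than all the $r_i$ and all the elements of $\bN\setminus\Gamma$. Theorem \ref{transfer} gives a simply connected $n$-fold $X$ with $\Omega_X$ ample such that $\Gamma(X)$ and $\Gamma$ have the same elements up to $M$. Then $\Gamma(X)$ contains the generators of $\Gamma$ and no element of $\bN\setminus\Gamma$. Hence $\Gamma(X)=\Gamma$.
\end{proof}

One constant is left undetermined. Proposition \ref{RR} and Theorem \ref{T2} place it between $2$ and $3$.

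\begin{question}
For surfaces with ample cotangent bundle, what is the upper limit of $m(X)/\rho(X)$ as $\rho(X)\rightarrow\infty$?
\end{question}

\end{document}
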